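\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Res}{Res}

\title{Canonical Forms of Planar Polypols\\ from the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rational polypols are plane regions bounded by a cycle of rational arcs. Kohn, Piene, Ranestad, Rydell, Shapiro, Sinn, Sorea and Telen proved that a quasi-regular rational polypol is a positive geometry, and that the numerator of its canonical form defines its unique adjoint curve. We give a short proof of this theorem, for boundary curves with arbitrary singularities, from the residue theorem on the projective line and polynomial interpolation. The proof yields a partial fraction formula for the canonical form. As an application, we read off the real topology of the adjoint of a convex polygon from the signs in this formula.
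\end{abstract}

\tableofcontents

\section{Introduction}

A convex polygon carries a distinguished rational $2$-form, whose residue along each side has simple poles at the two ends of that side and no others. The same is true when the sides are arcs of rational curves. This is less evident, since the curves may have complicated singularities and tangencies away from the vertices, and the numerator of the form has to compensate for all of them. The purpose of this paper is to show that none of these points needs to be examined. We construct the numerator at infinity, where the boundary curve is smooth.

\subsection{Previous studies}

Polypols and their \emph{adjoint curves} originate in the work of E.~Wachspress on finite elements \cite{Wac}. \emph{Positive geometries} and their \emph{canonical forms} are due to N.~Arkani-Hamed, Y.~Bai and T.~Lam \cite{ABL}. The two notions were connected by K.~Kohn et al.\ \cite[Prop.~2.2 and Thm.~2.15]{KPR}. They first obtain the unique adjoint from the relation between conductors and dualizing sheaves, the arithmetic genus formula, and duality. They then show on each side that the unwanted zeros and poles of the residue cancel, using R.~Piene's factorization of the Jacobian ideal into the conductor and the ramification ideal \cite{Pie}. Finally, they compare the constants found on consecutive sides.

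The lecture notes of S.~Telen prove the theorem for nodal boundaries and refer to \cite{KPR} for the general case \cite[Thm.~3.12]{Tel}. F.~Brown and C.~Dupont \cite{BD} construct canonical forms by mixed Hodge theory in a much wider setting, which includes unions of rational plane curves; see \cite{KPS} for the link with the definition in \cite{ABL}.

Our ingredients are classical. The statements of Lemmas \ref{lem:lift} and \ref{lem:euler} belong to the duality theory of D.~Gorenstein and M.~Rosenlicht for singular curves \cite{Gor,Ros}. Quoting that theory would only relocate the work, so we prove both lemmas directly. The divided difference and the interpolation identity used for this come from Euler's lemma on dual bases \cite[Ch.~III, \S 6]{Ser}. Recovering a differential from sums over the points on a moving line is the idea behind Abel's theorem and its converse \cite{Gri,HP}; see \cite{Wei,Cox} for treatments by residue calculus.

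\subsection{Main results and outline}

In Section \ref{sec:main}, we reprove the theorem of \cite{KPR} in its full generality. Every rational polypol has a unique adjoint curve (Proposition \ref{prop:adjoint}), and every quasi-regular one is a positive geometry whose canonical form has the adjoint as its numerator (Theorem \ref{thm:main}). We reverse the order of the original argument and start from the $1$-forms that the residues ought to be. One explicit residue at infinity turns them into a polynomial. The same computation bounds its degree and shows that it lies in the conductor, and there are no cancellations or constants left to check. We use no sheaf cohomology, genus formula, local invariants of singularities, or Hodge theory, and no result of \cite{KPR}.

Section \ref{sec:polygons} is an application and is not needed for the main theorem. There we deduce the description of the adjoint of a convex polygon as a nest of ovals \cite[Thm.~3.8]{KPR} from our formula for the canonical form.

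\section{Adjoints and Canonical Forms via Residues}\label{sec:main}

Section \ref{ssec:setup} contains the definitions. In Section \ref{ssec:lemmas}, we apply the residue theorem twice. The results on the adjoint curve and on the canonical form follow in Sections \ref{ssec:adjoint} and \ref{ssec:form}.

\subsection{Rational polypols}\label{ssec:setup}

A \emph{rational polypol} $P$ consists of $k\ge2$ distinct irreducible rational curves $C_1,\dots,C_k$ in the complex plane $\PP^2$ and $k$ distinct \emph{vertices} $v_{i,i+1}\in C_i\cap C_{i+1}$, each of which is a node of $C=\bigcup C_i$.\footnote{The condition that no third curve passes through a vertex is implicit in \cite{KPR}, where it enters the genus count and the formula for the residues at the vertices. See Remark \ref{rem:general} for what happens without it.} Indices are read modulo $k$. The other singular points of $C$ are called \emph{residual}, and they may be of any type. We write $d=\deg C\geq 3$.

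Let $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_k$ be the normalization of $C$, so that $\Gamma_i\cong\PP^1$. The points $a_i,b_i\in\Gamma_i$ over $v_{i-1,i}$ and $v_{i,i+1}$ are the \emph{endpoints}. We define a rational $1$-form $\eta$ on $\Gamma$ by
\begin{equation}\label{eq:eta}
\eta|_{\Gamma_i}=\frac{dt}{t-a_i}-\frac{dt}{t-b_i},
\end{equation}
where $t$ is any coordinate on $\Gamma_i$ that is finite at $a_i$ and $b_i$. This form has no zeros. Every form on $\Gamma_i$ with at most simple poles at $a_i,b_i$ and no other poles is a constant multiple of it.

We call affine coordinates $(x,y)$ \emph{admissible} if the line at infinity meets $C$ in $d$ distinct points, none of which is the common point of the vertical lines. General coordinates are admissible, and we fix such a choice. All singular points of $C$ then lie in $\CC^2$, and $C$ has a reduced equation $f(x,y)$ that is monic of degree $d$ in $y$.

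Let $X,Y$ be the pullbacks of $x,y$ to $\Gamma$. Let $\Gamma_\infty\subset\Gamma$ consist of the $d$ points at infinity, and put $\Gamma^\circ=\Gamma\setminus\Gamma_\infty$. At each point of $\Gamma_\infty$, the function $X$ has a simple pole and $Y$ has at most a simple pole.

In \cite[Def.~2.1]{KPR}, an adjoint is a curve of degree $d-3$ containing the conductor subscheme of the partial normalization $Z\to C$ at the residual points. The curve $Z$ is obtained from $\Gamma$ by gluing each $b_i$ to $a_{i+1}$ in a node, so its affine part has coordinate ring
\[
B=\{h \text{ regular on }\Gamma^\circ \mid h(b_i)=h(a_{i+1})\text{ for all } i\}.
\]
The affine part of $C$ has coordinate ring $\CC[X,Y]\subseteq B$, and the conductor is trivial at infinity. Hence the definition reads as follows.

\begin{definition}\label{def:adjoint}
An \emph{adjoint polynomial} of $P$ is a non-zero $g\in\CC[x,y]$ of degree at most $d-3$ such that $g(X,Y)\,B\subseteq\CC[X,Y]$. Its homogenization in degree $d-3$ defines an \emph{adjoint curve}.
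\end{definition}

For any polynomial $g$, the residue of $\frac gf\,dx\wedge dy=\frac{g\,dx}{f_y}\wedge\frac{df}{f}$ along $C$, pulled back to $\Gamma$, is
\[
\omega_g:=\frac{g(X,Y)}{f_y(X,Y)}\,dX .
\]
It vanishes only if $f$ divides $g$, so \emph{a polynomial $g$ of degree less than $d$ is determined by $\omega_g$}. At a point of $\Gamma_\infty$, the form $dX$ has a double pole, and $f_y(X,Y)$ has a pole of order exactly $d-1$ because the leading form of $f$ has no repeated factor. Therefore \emph{$\omega_g$ is regular on $\Gamma_\infty$ if $\deg g\le d-3$}.

\subsection{Two residue computations}\label{ssec:lemmas}

For general $x\in\CC$, the polynomial $f(x,\cdot)$ has $d$ simple roots $y_1,\dots,y_d$. We write $p_j\in\Gamma$ for the point over $(x,y_j)$. We call a rational $1$-form on $\Gamma$ \emph{balanced} if its poles in $\Gamma^\circ$ are simple and its residues over each point of $\CC^2$ add up to zero. For instance, $h\eta$ is balanced for every $h\in B$, since its residues at $b_i$ and $a_{i+1}$ are $-h(b_i)$ and $h(a_{i+1})$.

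\begin{lemma}\label{lem:lift}
Let $\xi$ be balanced, with poles of order at most $s\geq0$ on $\Gamma_\infty$. Then $\xi=\omega_g$ for a polynomial $g$ of degree at most $d-3+s$, which satisfies, for general $x$,
\begin{equation}\label{eq:lagrange}
g(x,y)=\sum_{j=1}^d\frac{\xi}{dX}(p_j)\,\frac{f(x,y)}{y-y_j}.
\end{equation}
\end{lemma}

\begin{proof}
The divided difference $Q(u,w,y)=\bigl(f(u,y)-f(u,w)\bigr)/(y-w)$ is a polynomial of degree $d-1$. For $(x,y)\in\CC^2$, we define
\[
\theta=\frac{Q(X,Y,y)}{x-X}\,\xi
\qquad\text{and}\qquad
g(x,y)=\sum_{q\in\Gamma_\infty}\Res_q\theta .
\]
Near $q\in\Gamma_\infty$ we have $1/(x-X)=-\sum_{m\ge0}x^mX^{-m-1}$. Thus the coefficient of $x^my^n$ in $\theta$ has a pole of order at most $(d-1-n)-(m+1)+s$ at $q$, and it has no residue unless $m+n\le d-3+s$. So $g$ is a polynomial of degree at most $d-3+s$.

Now let $x$ be general. The poles of $\theta$ in $\Gamma^\circ$ lie among the poles of $\xi$ and the points $p_j$. The residues at the former cancel, because $\xi$ is balanced and the value of $Q(X,Y,y)/(x-X)$ at a point depends only on its image in $\CC^2$. The residue at $p_j$ is $-Q(x,y_j,y)\,\frac{\xi}{dX}(p_j)$, and $Q(x,y_j,y)=f(x,y)/(y-y_j)$. Hence the residue theorem on $\Gamma$ gives \eqref{eq:lagrange}. Setting $y=y_j$ there, we get $g(x,y_j)=\frac{\xi}{dX}(p_j)\,f_y(x,y_j)$, which says that $\omega_g=\xi$.
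\end{proof}

\begin{lemma}\label{lem:euler}
For every polynomial $g$, the residues of $\omega_g$ in $\Gamma^\circ$ add up to zero.
\end{lemma}

\begin{proof}
After division by $f$, we may assume that $g$ has degree less than $d$ in $y$. Let $c\in\CC[x]$ be the coefficient of $y^{d-1}$ in $g$. By Lagrange interpolation, $c(x)=\sum_j g(x,y_j)/f_y(x,y_j)$. The preimage under $X$ of a large circle $|x|=R$ consists of one small loop around each point of $\Gamma_\infty$. So the residues of $\omega_g$ on $\Gamma_\infty$ add up to $-\frac1{2\pi \mathrm{i}}\oint_{|x|=R}c(x)\,dx=0$, and the residue theorem gives the claim.
\end{proof}

\subsection{Existence and uniqueness of the adjoint}\label{ssec:adjoint}

By Lemma \ref{lem:lift} with $\xi=\eta$ and $s=0$, there is a polynomial $\alpha_P$, necessarily unique and non-zero, such that
\begin{equation}\label{eq:alpha}
\deg\alpha_P\le d-3\qquad\text{and}\qquad\omega_{\alpha_P}=\eta .
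\end{equation}

\begin{proposition}\label{prop:adjoint}
The adjoint polynomials of a rational polypol $P$ are exactly the non-zero constant multiples of $\alpha_P$. In particular, $P$ has a unique adjoint curve $A_P$.
\end{proposition}

\begin{proof}
For $h\in B$, Lemma \ref{lem:lift} gives a polynomial $g$ with $h\eta=\omega_g$, that is, $h\,\alpha_P(X,Y)=g(X,Y)$. So $\alpha_P$ is an adjoint polynomial.

Conversely, let $g$ be an adjoint polynomial. For $h\in B$, the function $h\,g(X,Y)$ is a polynomial in $X,Y$, so Lemma \ref{lem:euler} yields
\begin{equation}\label{eq:test}
\sum_{p\in\Gamma^\circ}\Res_p(h\,\omega_g)=0 .
\end{equation}
A regular function on $\Gamma^\circ$ can be given arbitrary jets at finitely many points: on each $\Gamma_i$, interpolate by a polynomial in a coordinate whose pole lies in $\Gamma_\infty$.

Suppose that $\omega_g$ has a pole of order $r\ge1$ at $p\in\Gamma^\circ$, where $r\ge2$ if $p$ is an endpoint. Choose $h$ vanishing to order exactly $r-1$ at $p$, and to high order at all other endpoints and poles of $\omega_g$ in $\Gamma^\circ$. Then $h$ vanishes at every endpoint, so $h\in B$. But $h\,\omega_g$ has just one pole in $\Gamma^\circ$, and it is simple, which contradicts \eqref{eq:test}.

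Since $\omega_g$ is regular on $\Gamma_\infty$, its only poles are therefore simple poles at endpoints. Thus $\omega_g=c_i\eta$ on $\Gamma_i$ for constants $c_i$. Taking $h$ equal to $1$ at $b_i,a_{i+1}$ and to $0$ at the other endpoints in \eqref{eq:test}, we find $c_{i+1}=c_i$. Hence $\omega_g=c_1\eta$, and $g=c_1\alpha_P$.
\end{proof}

\begin{corollary}\label{cor:residual}
The curve $A_P$ meets $C$ only in residual points. In particular, it contains no vertex and none of the curves $C_i$.
\end{corollary}

\begin{proof}
Any given point of $C$ is affine in some admissible coordinates, and there $\eta=\alpha_P(X,Y)\,\omega_1$. Over a nonsingular point of $C$, the form $\omega_1=dX/f_y=-dY/f_x$ is regular, while $\eta$ has no zero. At an endpoint, $\omega_1$ has a simple pole, since the equation of the other branch vanishes there to first order, and $\eta$ has a simple pole too. In both cases $\alpha_P$ cannot vanish.
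\end{proof}

\subsection{The canonical form}\label{ssec:form}

Suppose now that the curves $C_i$ and the vertices are real. The polypol is \emph{quasi-regular} if it comes with \emph{sides} and a region $P_{\ge0}$ as follows \cite[Def.~2.9]{KPR}. The $i$th side is an arc of nonsingular real points of $C_i$ from $v_{i-1,i}$ to $v_{i,i+1}$. The set $P_{\ge0}\subset\PP^2(\R)$ is closed and semi-algebraic, the components of its interior are simply connected, and its boundary is the union of the sides.

We spell out the recursive definition of a positive geometry for such a region. As in \cite{KPR}, the sides are oriented along the cycle, and forms on $C_i$ are read on the normalization. The canonical form of the $i$th side is the unique $1$-form whose only poles are simple ones, with residue $1$ at the initial point and $-1$ at the final point. This is $\eta|_{\Gamma_i}$. The pair $(\PP^2,P_{\ge0})$ is a \emph{positive geometry} if there is exactly one rational $2$-form on $\PP^2$ that has simple poles along the $C_i$, has no other poles, and has the canonical forms of the sides as its residues. That form is the \emph{canonical form} of the pair.

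\begin{theorem}[{\cite[Thm.~2.15]{KPR}}]\label{thm:main}
For every quasi-regular rational polypol $P$, the pair $(\PP^2,P_{\ge0})$ is a positive geometry with canonical form
\[
\Omega(P)=\frac{\alpha_P}{f}\,dx\wedge dy .
\]
Here $\alpha_P$ defines the unique adjoint curve and $f$ defines $C$. The iterated residues of $\Omega(P)$ at the vertices are $\pm1$.
\end{theorem}

\begin{proof}
The form $dx\wedge dy$ has a triple pole along the line at infinity. So the rational $2$-forms with at most simple poles along $C$ and no other poles are the forms $\frac gf\,dx\wedge dy$ with $g$ a polynomial of degree at most $d-3$. The residue condition is $\omega_g=\eta$, and by \eqref{eq:alpha} its one solution is $g=\alpha_P$. This polynomial defines the adjoint by Proposition \ref{prop:adjoint}. The iterated residues are the residues $\pm1$ of $\eta$.
\end{proof}

Dividing \eqref{eq:lagrange} by $f$, we also obtain the canonical form, correctly normalized, without locating any residual point:
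\begin{equation}\label{eq:partial}
\Omega(P)=\sum_{j=1}^d\frac{\eta}{dX}(p_j)\,\frac{dx\wedge dy}{y-y_j}.
\end{equation}

\begin{example}
For the upper half of the unit disk, $\eta$ equals $2\,dx/(1-x^2)$ on the line $y=0$ and $-dx/(1-x^2)$ on the circle. With $\rho^2=1-x^2$, formula \eqref{eq:partial} gives the familiar form (cf.~\cite[Sec.~5.3]{ABL})
\[
\frac1{\rho^2}\left(\frac2y-\frac1{y-\rho}-\frac1{y+\rho}\right)dx\wedge dy=\frac{2\,dx\wedge dy}{y\,(1-x^2-y^2)}.
\]
\end{example}

\begin{remark}\label{rem:general}
We used that the vertices are nodes of $C$ only to identify $B$ with the coordinate ring of $Z$, and in Corollary \ref{cor:residual}. If consecutive curves are tangent at a vertex, or if further curves pass through it, then Proposition \ref{prop:adjoint} and Theorem \ref{thm:main} hold with the same proofs, with adjoints as in Definition \ref{def:adjoint}.
\end{remark}

\section{Adjoint Curves of Convex Polygons}\label{sec:polygons}

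Let $P$ be a convex $k$-gon with $k\ge4$, so that the $C_i$ are lines and $\deg A_P=k-3$. A real curve is \emph{hyperbolic} with respect to a real point $e$ off the curve if every real line through $e$ meets it in real points only. The following theorem was proved in \cite{KPR} by following the sign of $\alpha_P$ through the cells of the line arrangement. It is an ingredient in the construction of determinantal representations of $A_P$ in \cite{BKP}.

\begin{theorem}[{\cite[Thm.~3.8]{KPR}}]\label{thm:polygon}
The curve $A_P$ has no real singular point and is hyperbolic with respect to each point of $P_{\ge0}$. Its real locus consists of $\lfloor\frac{k-3}2\rfloor$ nested ovals around $P_{\ge0}$ and, for even $k$, a pseudoline. The point $C_i\cap C_{i+1+m}$ lies on the $m$th oval from the inside if $1\le m<\frac k2-1$, and on the pseudoline if $m=\frac k2-1$.
\end{theorem}

We first restrict \eqref{eq:partial} to one line.

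\begin{lemma}\label{lem:line}
Let $L$ be a real line that passes through an interior point $e$ of $P_{\ge0}$ and through no vertex. Then $L\cap A_P$ consists of $k-3$ distinct real points $z_1,\dots,z_{k-3}$ other than $e$, which we number along $L(\R)\setminus\{e\}$. If $L$ contains the residual point $C_i\cap C_{i+1+m}$, where $1\le m\le k-3$, then this point is $z_m$ or $z_{k-2-m}$.
\end{lemma}

\begin{proof}
Choose real admissible coordinates in which the lines through $e$ are vertical and $L=\{x=c\}$. Write $C_i=\{y=\lambda_ix+\mu_i\}$, and let $x_i$ be the abscissa of $v_{i,i+1}$. By \eqref{eq:eta} with $t=X$, the identity \eqref{eq:partial} of rational forms gives
\[
\frac{\alpha_P(c,y)}{f(c,y)}=\sum_{i=1}^k\frac{r_i}{y-(\lambda_ic+\mu_i)},
\qquad r_i=\frac1{c-x_{i-1}}-\frac1{c-x_i}\neq 0.
\]
We have $r_i>0$ exactly when $c$ lies on the increasing arc of $\PP^1(\R)$ from $x_{i-1}$ to $x_i$. Projection from $e$ is monotone along the boundary of the polygon. Hence $r_i$ has one sign for the two sides met by $L$, and the opposite sign for all other sides.

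Sort the heights $\lambda_ic+\mu_i$ as $y_1\le\dots\le y_k$. The segment $L\cap P_{\ge0}$ contains the point $e$ at infinity, so by convexity the two sides met by $L$ have the heights $y_1$ and $y_k$, and all other heights lie strictly between them. The points $(\lambda_i,\mu_i)$ are the vertices, in cyclic order, of the dual convex polygon, and the heights are the values of a non-zero linear function on them. Thus no three heights agree. Moreover, if those of $C_i$ and $C_{i+1+m}$ agree, then exactly $m$ heights lie on one side of the common value.

Let $1\le j\le k-3$. If $y_{j+1}<y_{j+2}$, then $\alpha_P/f$ has residues of the same sign at these consecutive poles, so it has a zero $z_j$ between them. If $y_{j+1}=y_{j+2}$, then this is a double root of $f(c,y)$ but a simple pole of $\alpha_P/f$, so $z_j:=y_{j+1}$ is a root of $\alpha_P(c,y)$. We have found $k-3$ distinct roots of the non-zero polynomial $\alpha_P(c,y)$, and they account for all of $L\cap A_P$. The last claim follows from the count of heights above.
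\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
The curve $A_P$ misses the interior of $P_{\ge0}$ by Lemma \ref{lem:line}, and its boundary by Corollary \ref{cor:residual}. Every real line meeting $P_{\ge0}$ is a limit of lines as in Lemma \ref{lem:line}, which proves hyperbolicity. Every real point of $A_P$ lies on a line as in that lemma, so it is nonsingular.

Fix an interior point $e$. No real line through $e$ is tangent to $A_P$. Otherwise, the projection of $A_P$ from $e$ would have the form $u\mapsto\pm u^r$ with $r\ge2$ in real local coordinates, and some nearby real line would meet $A_P$ in non-real points. Hence, going once around the line that leaves $e$ at an angle $\phi$, we meet distinct points $z_1(\phi),\dots,z_{k-3}(\phi)$ of $A_P$. They depend continuously on $\phi$, and $z_m(\phi+\pi)=z_{k-2-m}(\phi)$.

For $m<\frac k2-1$, the points $z_m$ and $z_{k-2-m}$ therefore trace the same oval around $e$, and these ovals are nested in the order of $m$. For $m=\frac k2-1$, the point $z_m$ traces a closed curve meeting each line through $e$ once, which is a pseudoline. The connected set $P_{\ge0}$ lies inside every oval, so the numbering does not depend on $e$. The positions of the residual points now follow from Lemma \ref{lem:line}.
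\end{proof}

\section{Outlook}

We close with two questions suggested by the proof.

\paragraph{Curved sides.} Wachspress conjectured that the adjoint of a regular polypol avoids its interior \cite[Conj.~3.4]{KPR}. C.~Br\"user has disproved this with three conics \cite{Bru}. For which polypols with curved sides do the signs of $\eta/dX$ in \eqref{eq:partial} still force the adjoint to stay outside?

\paragraph{Higher dimensions.} Formula \eqref{eq:partial} makes sense for a hypersurface in $\PP^n$ with a top-degree form on each component. Can one use it to construct canonical forms for the quadric polypols of \cite[Sec.~6]{KPR} from the forms of their facets?

\end{document}
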